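\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On the equation $Ax^q+By^r=Cz^p$ and the symplectic argument for real multiplication}
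\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the symplectic argument from elliptic curves to abelian varieties with real multiplication. The criteria hold in every dimension, over every finite extension of $\Q_\ell$, and for tame and wild inertia alike. They express the symplectic type as the quadratic residue symbol of a totally positive number. We use this positivity to discard Hilbert newforms in Darmon's program without computing them. In particular, for any distinct primes $q,r\ge5$ we obtain explicit equations $Ax^q+By^r=Cz^p$ that violate the local-global principle for a positive density of primes $p$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Darmon and Granville \cite{DG}, the generalized Fermat equation
\begin{equation}\label{eq:main}
Ax^q+By^r=Cz^p
\end{equation}
has finitely many coprime solutions when $\frac1p+\frac1q+\frac1r<1$. Their proof does not tell whether there are any. In this article $A,B,C$ are non-zero and pairwise coprime, and the exponents are prime.

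\begin{defi}
A solution $(x,y,z)$ of (\ref{eq:main}) is \emph{primitive} if $x,y,z$ are pairwise coprime, and \emph{non-trivial} if $xyz\ne0$.
\end{defi}

Darmon \cite{Dar} proposed to study (\ref{eq:main}), for varying $p$, by attaching to a solution an abelian variety with real multiplication. Modularity and level lowering relate its $p$-torsion to one of finitely many Hilbert newforms, which then have to be discarded. See \cite{BCDF,GP,MPV} for the present state of this program, and \cite{CPV} for the elimination of forms under Darmon's large image conjecture. The last step usually requires computing the newforms, which is only feasible for very small $q$ and $r$.

For elliptic curves there is a way around the computation. An isomorphism $E[p]\simeq E'[p]$ multiplies the Weil pairing by a scalar, whose class modulo squares can often be read at a single place. If two places give different answers, the isomorphism does not exist. The first local criterion is due to Kraus and Oesterl\'e \cite{KO}, and Freitas and Kraus \cite{FK} gave the full list over $\Q_\ell$ for $\ell\neq p$. Halberstadt and Kraus \cite{HK} noticed that knowing the \emph{signs} of the numbers in these criteria can be enough. They proved in this way that $Ax^p+By^p=Cz^p$, with $ABC$ odd, has no non-trivial solution for a positive density of primes $p$. See \cite{Fre,FM} for applications of the criteria to sums of two cubes. As far as we know, the following two questions have remained open.

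\vspace{5pt}
\noindent{\bf Problem 1:} What are the symplectic criteria for abelian varieties with real multiplication?

\vspace{5pt}
\noindent{\bf Problem 2:} Is there a theorem of Halberstadt--Kraus type for the signatures that have no Frey elliptic curve?
\vspace{5pt}

The known criteria are phrased in terms of Weierstrass equations, which are not available in higher dimension. Our answer to Problem 1 uses instead Tate's theorem over the residue field. The terms in the statement are defined in Section~\ref{sec:local}.

\begin{main}\label{thm:A}
Let $k/\Q_\ell$ be a finite extension, and let $(X,\lambda)$, $(X',\lambda')$ be polarized abelian varieties over $k$ with real multiplication by a field $F$ of degree $g$. Let $p>2g+1$ be a prime not dividing $\ell\operatorname{disc}(F)\deg\lambda\deg\lambda'$, let $\id p\mid p$ be a prime of $F$, and let $\phi:X[\id p]\to X'[\id p]$ be an isomorphism of Galois modules. Denote by $G$ and $G_0$ the images of the Galois group and of its inertia subgroup on $X[\id p]$.
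\begin{enumerate}[\rm(1)]
\item If $p\mid\#G_0$, both varieties have potentially toric reduction, and the type of $\phi$ is $\kro{m(X)m(X')}{\id p}$, where $m$ is the class of the monodromy pairing.
\item If $p\nmid\#G_0$ and $G$ is not abelian, both varieties have potentially good reduction. Up to scalars there is a unique Galois equivariant $F$-linear isogeny between their reductions, and the type of $\phi$ is $\kro{\delta(X,X')}{\id p}$, where $\delta(X,X')$ is the multiplier of that isogeny.
\item If $G$ is abelian of order prime to $p$, there are isomorphisms of both types.
\end{enumerate}
The classes $m(X),m(X'),\delta(X,X')\in F^\times/F^{\times2}$ are totally positive. Given $k$ and $F$, the three cases are exhaustive for all but finitely many $p$.
\end{main}

Regarding Problem 2, let $r\ge5$ be a prime. We let $q$ be either a fixed prime, with $(q,r)\ne(2,5)$, or equal to the varying exponent $p$. Put
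\[
M=4r\ \text{ if }q=2,\qquad M=3r\ \text{ if }q=3,\qquad M=\lcm(2,q,r)\ \text{ if $q\ge5$ is fixed},\qquad M=2r\ \text{ if }q=p.
\]
We call $B$ \emph{admissible} if there is a prime $\ell_0$ such that $-1$ is a power of $\ell_0$ modulo $M$ and $r\nmid v_{\ell_0}(B)$. The admissible integers have density one, since the reciprocals of the primes congruent to $-1$ modulo $M$ have a divergent sum.

\begin{main}\label{thm:B}
Let $q,r$ be as above and let $S$ be a finite set of primes. There are a totally real number field $\Omega$ and a constant $p_0$ with the following property. Let $p>p_0$ be a prime that splits completely in $\Omega$, and let $A,B,C$ have all their prime factors in $S$, with $B$ admissible. If (\ref{eq:main}) has a non-trivial primitive solution, then $v_\ell(C)$ is a square (possibly zero) modulo $p$ for every prime $\ell\nmid M$.
\end{main}

Since $\Omega$ is totally real, $-1$ is a non-residue for half of these primes. It follows for instance (Corollary~\ref{cor:hasse}) that each of the equations
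\[
3x^5+57y^7=z^p,\qquad 3x^2+57y^7=z^p,\qquad 3x^p+57y^5=z^p
\]
has no non-trivial primitive solution for a positive density of primes $p$.

Theorem~\ref{thm:B} does not solve (\ref{eq:main}) for all large $p$: like the result of \cite{HK}, it concerns a set of primes of positive density. It would also follow from the $abc$ conjecture. A proof of Vojta's conjecture was recently announced, with statements only (see \cite[\S1.4]{Tur}), and a formal proof of Beal's conjecture, which concerns $A=B=C=1$, has been released (see \cite[\S1.3]{Chi}). We use neither of them, and we assume no conjecture.

The article is organized as follows. Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:A}. Section~\ref{sec:frey} presents the Frey varieties, their ramification and their modularity. Section~\ref{sec:app} contains the proof of Theorem~\ref{thm:B} and its consequences.

\section{Symplectic criteria for real multiplication}\label{sec:local}

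\subsection{The symplectic type}
Let $F$ be a totally real field of degree $g$, with ring of integers $\Om$. A \emph{polarized abelian variety with real multiplication by $F$} over a field $k$ is an abelian variety $X/k$ of dimension $g$, together with a ring map $\Om\to\End_k(X)$ and an $\Om$-linear polarization $\lambda$ defined over $k$.

Let $p$ be an odd prime, invertible in $k$ and prime to $\operatorname{disc}(F)\deg\lambda$. The Tate module $T_pX$ is free of rank two over $\Om\otimes\Z_p$. The Weil pairing of $\lambda$ equals $\Tr_{F/\Q}\circ\,\psi$ for a unique perfect alternating $\Om$-bilinear pairing $\psi$ with values in $\Om\otimes\Z_p(1)$. For $\id p\mid p$ we obtain pairings on $T_{\id p}X$ and on $X[\id p]$. The determinant of $T_{\id p}X$ is the cyclotomic character, and this holds for every $\id p$.

An $\F_{\id p}$-linear isomorphism $\phi:X[\id p]\to X'[\id p]$ satisfies $\psi'(\phi P,\phi Q)=d\,\psi(P,Q)$ for some $d\in\F_{\id p}^\times$. Its \emph{type} is
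\[
\varepsilon(\phi)=\kro{d}{\id p}\in\{\pm1\}.
\]
The type does not change if $\phi$ is multiplied by a scalar. If a class $a\in F^\times/F^{\times2}$ has even valuation at $\id p$, we define $\kro{a}{\id p}$ by means of a representative that is a unit at $\id p$. This symbol equals $1$ exactly when $\id p$ splits completely in $F(\sqrt a)$.

\subsection{Toric reduction}
In this subsection $k$ is the fraction field of a strictly henselian discrete valuation ring in which $p$ is invertible. Let $I$ be its absolute Galois group and $t_p:I\to\Z_p(1)$ the tame character.

Suppose that $I$ acts on $X[\id p]$ unipotently and non-trivially. The action factors through $t_p$, so
\begin{equation}\label{eq:Q}
\psi((\sigma-1)P,P)=Q_X(P)\,t_p(\sigma)\qquad(\sigma\in I,\ P\in X[\id p])
\end{equation}
for a quadratic form $Q_X$ of rank one over $\F_{\id p}$. Its non-zero values all have the same residue symbol, which we denote by $\mu(X)$. If $\phi:X[\id p]\to X'[\id p]$ is an equivariant isomorphism, then $Q_{X'}(\phi P)=d\,Q_X(P)$. Hence
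\begin{equation}\label{eq:mu}
\varepsilon(\phi)=\mu(X)\mu(X').
\end{equation}

If $X$ is semistable, $\Om$ acts on the character group of the toric part of its reduction, so the reduction is either good or purely toric. In the second case there is a lattice $\Lambda$, of rank one over $\Om$, with a surjection $T_pX\to\Lambda\otimes\Z_p$, $P\mapsto\bar P$. Grothendieck's monodromy pairing and $\lambda$ define a positive definite symmetric form $b$ on $\Lambda$ such that
\[
\Tr_{F/\Q}\psi((\sigma-1)P,Q)=b(\bar P,\bar Q)\,t_p(\sigma)
\]
(see \cite[IX, \S\S9--10]{SGA7}; we fix the sign of the Weil pairing accordingly). The elements of $\Om$ are self-adjoint for $b$, so $b=\Tr_{F/\Q}\circ\,\tilde b$ for an $F$-bilinear form $\tilde b$ on the line $\Lambda\otimes\Q$. Define
\[
m(X)=\tilde b(\xi,\xi)\in F^\times/F^{\times2}\qquad(0\ne\xi\in\Lambda).
\]

\begin{prop}\label{prop:toric}
The class $m(X)$ is totally positive. If $I$ acts non-trivially on $X[\id p]$, then $\mu(X)=\kro{m(X)}{\id p}$.
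\end{prop}

\begin{proof}
We have $\Tr_{F/\Q}(a^2\tilde b(\xi,\xi))>0$ for all $a\in F^\times$, and weak approximation gives the first claim. Take $\xi$ to be a generator of $\Lambda$ at $\id p$. Then $Q_X(P)$ is the reduction of $\tilde b(\bar P,\bar P)$, so the values of $Q_X$ are the products of $\tilde b(\xi,\xi)$ with squares. Since $Q_X\ne0$, the second claim follows.
\end{proof}

If $X$ has only potentially toric reduction, $I$ acts on $\Lambda$ through a finite subgroup of $\Om^\times$, that is, through $\pm1$. Then a quadratic twist of $X$ has toric reduction, and we let $m(X)$ be the class of that twist. Over a local field, $m(X)$ is computed over the maximal unramified extension.

\subsection{Potentially good reduction}
From now on $k$ is a finite extension of $\Q_\ell$, with Galois group $G_k$ and inertia group $I$. There are finitely many extensions of $k$ of given degree. We can therefore fix a finite Galois extension $k'/k$ over which the $12$-torsion of every $g$-dimensional abelian variety over $k$ is rational. Let $\Gamma=\Gal(k'/k)$ and let $\kappa'$ be the residue field of $k'$.

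If $X$ and $X'$ have potentially good reduction, they have good reduction over $k'$. Let $\bar X,\bar X'$ be the special fibres. They inherit the real multiplication and the polarizations, and $\Gamma$ acts on them semilinearly, compatibly with the identifications $T_pX=T_p\bar X$ and $T_pX'=T_p\bar X'$ (see \cite[\S2]{ST}). Put
\[
H=\Hom_{\Om}(\bar X,\bar X')^\Gamma,
\]
where the homomorphisms are defined over $\kappa'$. Tate's theorem \cite{Tate} states that $\Hom(\bar X,\bar X')\otimes\Z_p=\Hom_{G_{k'}}(T_pX,T_pX')$. Being $\Om$-linear and being $\Gamma$-invariant are linear conditions, and $\Z_p$ is flat over $\Z$. Hence
\begin{equation}\label{eq:tate}
H\otimes_\Om\Om_{\id p}=\Hom_{\Om_{\id p}[G_k]}(T_{\id p}X,T_{\id p}X').
\end{equation}

\begin{lemma}\label{lemma:delta}
Every non-zero $f\in H$ is an isogeny, and there is a totally positive $\delta(f)\in F$ such that $\psi'(fP,fQ)=\delta(f)\psi(P,Q)$ on $T_pX$.
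\end{lemma}

\begin{proof}
Let $\delta=\lambda^{-1}f^\vee\lambda'f\in\End(\bar X)\otimes\Q$, so that $\psi'(fP,fQ)=\psi(P,\delta Q)$. The left hand side is an alternating form on a module of rank two, hence a multiple of $\psi$. Thus $\delta$ lies both in $F\otimes\Q_p$ and in $\End(\bar X)\otimes\Q$, so it lies in $F$. The pullback of an ample class by a non-zero homomorphism is non-zero, so $\delta\ne0$ and $f$ is an isogeny. Then $\lambda\delta$ is a polarization, and $\delta$ is totally positive by \cite[\S21]{Mum}.
\end{proof}

Note that $\delta(af)=a^2\delta(f)$ for $a\in\Om$. When $H$ has rank one we thus obtain a totally positive class $\delta(X,X')\in F^\times/F^{\times2}$, which does not depend on $p$.

\begin{prop}\label{prop:good}
In case {\rm(2)} of Theorem~\ref{thm:A}, both varieties have potentially good reduction, $H$ has rank one, and $\varepsilon(\phi)=\kro{\delta(X,X')}{\id p}$.
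\end{prop}

\begin{proof}
Since $G/G_0$ is cyclic and $G$ is not abelian, $G_0$ does not consist of scalars. If one of the varieties had potentially toric reduction, every element of $G_0$ would be unipotent up to sign, hence equal to $\pm1$. So both have potentially good reduction. As $p>2g+1$, the group $I$ acts on their Tate modules through finite groups of order prime to $p$ (\cite[\S2]{ST}).

By averaging, $\phi$ lifts to an $I$-equivariant isomorphism $T_{\id p}X\to T_{\id p}X'$. We use it to identify both modules. We obtain two representations $\rho,\rho'$ of $G_k$ that agree on $I$, agree modulo $\id p$, and have the same determinant. Let $\Phi\in G_k$ be a Frobenius element and put
\[
\theta=\rho'(\Phi)\rho(\Phi)^{-1}.
\]
Then $\theta\equiv1\pmod{\id p}$, $\det\theta=1$, and $\theta$ belongs to the commutant $R$ of $\rho(I)$. There are two cases.
\begin{itemize}
\item If $\rho(I)$ is not abelian, then $R=\Om_{\id p}$, so $\theta=1$ and $\rho=\rho'$.
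\item If $\rho(I)$ is abelian, it contains an element whose eigenvalues are distinct modulo $\id p$, and $R$ is the \'etale quadratic algebra that this element generates. Conjugation by $\rho(\Phi)$ is the non-trivial automorphism of $R$, because $G$ is not abelian. It sends $\theta$ to $\theta^{-1}$, hence the unit $1+\theta$ to $\theta^{-1}(1+\theta)$. Therefore
\[
(1+\theta)\rho(\Phi)(1+\theta)^{-1}=\theta\rho(\Phi)=\rho'(\Phi).
\]
\end{itemize}
In both cases $(1+\theta)/2$ is a $G_k$-equivariant isomorphism that lifts $\phi$, and the commutant of $\rho$ is $\Om_{\id p}$. By (\ref{eq:tate}), $H$ has rank one. If $f$ generates $H$ at $\id p$, then $\phi$ is a scalar multiple of the map induced by $f$, and the formula follows from Lemma~\ref{lemma:delta}.
\end{proof}

\begin{lemma}\label{lemma:finite}
Given $k$, $F$ and a bound for $\deg\lambda$ and $\deg\lambda'$, the class $\delta(X,X')$ takes finitely many values.
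\end{lemma}

\begin{proof}
The class depends only on the two reductions with their polarizations and their actions of $\Om$ and $\Gamma$. Over $\kappa'$ there are finitely many polarized abelian varieties of given dimension and bounded degree. The image of $a\in\Om$ is an endomorphism of Rosati norm $2\Tr_{F/\Q}(a^2)$, so there are finitely many actions of $\Om$. There are finitely many semilinear actions of $\Gamma$, because a polarized abelian variety has finitely many automorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
In case (1) neither variety has potentially good reduction, since $p>2g+1$. The quadratic character of $I$ by which one has to twist can be read on $X[\id p]$, so it is the same for $X$ and $X'$. Twisting both varieties does not change $\varepsilon(\phi)$, and the claim follows from (\ref{eq:mu}) and Proposition~\ref{prop:toric}.

Case (2) is Proposition~\ref{prop:good}. In case (3), $G$ lies in a Cartan subgroup. The determinant is surjective on that subgroup, and we may compose $\phi$ with any of its elements.

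In the remaining case $G$ is abelian, $p\mid\#G$ and $p\nmid\#G_0$. Then $G_0\subseteq\{\pm1\}$, and Frobenius is a non-scalar matrix with a double eigenvalue. After a quadratic twist, $X$ is semistable. Let $N$ be the size of the residue field of $k$. If the reduction is toric, then $p\mid N-1$. If it is good, with trace of Frobenius $a\in\Om$, then $\id p\mid a^2-4N$. Here $a^2\ne4N$, because Frobenius is semisimple in characteristic zero and is not a scalar. By Weil's bound there are finitely many possible $a$, hence finitely many $p$. \qed

\section{The Frey varieties}\label{sec:frey}

The families of this section, and the chain of congruences that proves their modularity, go back to Darmon \cite{Dar}; see also \cite{GP,MPV}. We prove what we need, since we have to keep track of the polarization.

\subsection{The families}
Write $\zeta_n=e^{2\pi i/n}$ and $K=\Q(\zeta_M)^+$. We write $F$ for the same field when it is viewed as a field of coefficients. Define $\alpha$ and $\beta$ by the following table, whose last row will be used in Section~\ref{sec:ram}.
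\[
\begin{array}{|c||c|c|c|c|}
\hline
& q=2 & q=3 & q\ge5\text{ fixed} & q=p\\
\hline
\alpha & \zeta_4 & \zeta_3 & \zeta_q & 1\\
\beta & \zeta_r & \zeta_r & -\zeta_r^2 & -\zeta_r^2\\
w & x & 1 & y & y\\
\hline
\end{array}
\]
In every case $\alpha\beta$ and $\alpha^{-1}\beta$ are primitive $M$-th roots of unity. Write $\alpha=\zeta_M^a$ and $\beta=\zeta_M^n$, and let $Y_t$ be the smooth projective curve
\[
Y_t:\ \eta^M=t^{-a}\,u^{n+a}\left(\frac{u-1}{u-t}\right)^{n-a}.
\]
It is a cyclic cover of the $u$-line, totally ramified at $0,1,t,\infty$. These curves form a smooth proper family over $\operatorname{Spec}\Z[1/M,t,1/t(1-t)]$. The automorphisms
\[
\varsigma(u,\eta)=(u,\zeta_M\eta),\qquad \tau(u,\eta)=(t/u,1/\eta)
\]
generate a dihedral group. Let $J_t$ be the identity component of $\ker\Phi_M(\varsigma)\cap\ker(\tau-1)$ in $\Jac(Y_t)$, where $\Phi_M$ is the cyclotomic polynomial, with the induced polarization.

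For each non-trivial character $\chi$ of $\langle\varsigma\rangle=\mu_M$, the eigenspace $H_\chi\subset H_1(Y_t,\mathbb C)$ has dimension two, and $\tau$ exchanges $H_\chi$ and $H_{\bar\chi}$. Hence $\dim J_t=[F:\Q]$. The endomorphism $\varsigma+\varsigma^{-1}$ is self-adjoint and defined over $K$. Thus $J$ is a family of polarized abelian varieties with real multiplication by $F$ over $U=\mathbb P^1_K\setminus\{0,1,\infty\}$.

Let $\gamma_0,\gamma_1,\gamma_\infty$ be the local generators of the geometric fundamental group of $U$, with $\gamma_0\gamma_1\gamma_\infty=1$.

\begin{lemma}\label{lemma:monodromy}
For every prime $\id p$ of $F$, the eigenvalues of $\gamma_0,\gamma_1,\gamma_\infty$ on $T_{\id p}J$ are $\{\alpha^{\pm1}\}$, $\{1,1\}$ and $\{\beta^{\pm1}\}$. The geometric monodromy on $J[\id p]$ is absolutely irreducible. In particular $\gamma_1$ acts non-trivially on $J[\id p]$.
\end{lemma}

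\begin{proof}
The intersection pairing gives a non-degenerate alternating form $\langle\,\cdot\,,\tau\,\cdot\,\rangle$ on $H_\chi$, so the monodromy on $H_\chi$ has determinant one. The lifts of an arc joining two branch points define a non-zero class in $H_\chi$ (see \cite[\S2]{DM}).

For $t$ near $0$, take an arc from $1$ to $\infty$. Along it, the right hand side of the equation of $Y_t$ is $t^{-a}$ times a non-vanishing holomorphic function of $t$. So its class is an eigenvector of $\gamma_0$, with eigenvalue $\chi(\alpha)^{\pm1}$. For $t$ near $\infty$ take an arc from $0$ to $1$; the factor is now $t^{-n}$. For $t$ near $1$ take an arc from $0$ to $\infty$; the factor is $1$. This gives the eigenvalues on every $H_\chi$. For faithful $\chi$, the map $1+\tau$ identifies $H_\chi$ with an eigenspace of $F$ on $H_1(J_t,\mathbb C)$, and the first claim follows.

A common eigenvector modulo $\id p$ would force one of $\alpha\beta$, $\alpha^{-1}\beta$ to be congruent to $1$. This is impossible, because $M$ is not a prime power.
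\end{proof}

\subsection{Ramification}\label{sec:ram}
Put $s_0=t$, $s_1=1-t$ and $s_\infty=1/t$.

\begin{lemma}\label{lemma:inertia}
Let $t\in\Q\setminus\{0,1\}$, let $p$ be any prime, and let $\id l\nmid Mp$ be a prime of $K$ above $\ell$. If $t$ and $1-t$ are units at $\ell$, then $T_pJ_t$ is unramified at $\id l$. Otherwise $e=v_\ell(s_i)>0$ for exactly one $i$. Then $T_pJ_t$ can be identified with the generic Tate module, respecting $\Om$ and the Weil pairing, so that $\sigma\in I_{\id l}$ acts as an element of the geometric inertia group at $i$ whose tame character (away from $\ell$) is $e$ times that of $\sigma$. In particular, the image of $I_{\id l}$ is topologically generated by a conjugate of $\gamma_i^e$.
\end{lemma}

\begin{proof}
The sheaf $T_pJ$ is a subsheaf of $T_p\Jac(Y)$, so it is lisse over $\Om_K[1/Mp,t,1/t(1-t)]$. This gives the first claim. Let $W$ be the completed strict henselization of $\Om_K$ at $\id l$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the connected \'etale covers of $W[[s_i]][1/s_i]$ are obtained by extracting roots of $s_i$ of order prime to $\ell$. Since $\ell$ is unramified in $K$, specializing sends $s_i$ to an element of valuation $e$. So $\sigma$ acts on these roots by $e$ times its tame character.
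\end{proof}

Enlarge $S$ so that it contains the primes dividing $2M$. Let $A,B,C$ be as in Theorem~\ref{thm:B}, and let $(x,y,z)$ be a non-trivial primitive solution of (\ref{eq:main}). The three terms of the equation are pairwise coprime. Put
\[
t=-\frac{Ax^q}{By^r},\qquad\text{so that}\qquad 1-t=\frac{Cz^p}{By^r}.
\]
The \emph{Frey variety} $X/K$ is the quadratic twist of $J_t$ by the integer $w$ in the table.

\begin{prop}\label{prop:ram}
For $p$ large in terms of $S$, and every $\id p\mid p$, the following hold.
\begin{enumerate}[\rm(1)]
\item The variety $X$ is semistable outside $S$. The module $X[\id p]$ is unramified outside $S\cup\{p\}$ and finite flat at the primes above $p$.
\item Let $\ell_0$ be as in the definition of admissibility, and let $\id l_0\mid\ell_0$. For every prime $\id p'$ of $F$ not dividing $2r\ell_0$, the decomposition group at $\id l_0$ acts absolutely irreducibly on $X[\id p']$, and the image of inertia has order dividing $2r$.
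\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\ell\notin S$, and apply Lemma~\ref{lemma:inertia} to a Tate module of residue characteristic different from $\ell$. If $\ell\mid y$, or if $\ell\mid x$ and $q$ is fixed, inertia acts on the Tate module of $J_t$ through $(-1)^{v_\ell(w)}$. So $X$ has good reduction. If $\ell\mid z$, or if $\ell\mid x$ and $q=p$, the twist is unramified and inertia acts through the $p$-th power of a unipotent matrix. So $X$ is semistable, and $X[\id p]$ is unramified if $\ell\ne p$.

It remains to prove finiteness when $\ell=p$ is of this last kind, so that $p\mid e=v_p(s_i)$. The proof of Lemma~\ref{lemma:monodromy} shows that $\gamma_i$ is unipotent on all of $H_1(Y_t)$. Hence $Y$ extends to a stable curve over a neighbourhood of $s_i=0$ in $\mathbb P^1_K$. For large $p$ this model spreads out to a stable curve over $W[[s_i]]$ which is smooth away from $s_i=0$. Each of its nodes has a local equation of the form $\xi\xi'=s_i^j$. After specializing, all the thicknesses are multiples of $p$, and so is the monodromy pairing of $\Jac(Y_t)$ (\cite[IX, \S12]{SGA7}).

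The component group is the cokernel of that pairing, so its $p$-rank equals the toric rank. The $p$-torsion of the N\'eron model therefore has the same order on both fibres, and it is finite flat. The same then holds for the submodule $J_t[\id p]$ and for its unramified twist $X[\id p]$.

(2) Here $e=v_{\ell_0}(By^r)$ is positive and prime to $r$. Inertia acts tamely, through a cyclic group generated by $\pm\gamma_\infty^e$. The square of this generator has order $r$, so it has two distinct eigenvalues modulo $\id p'$. Since $-1$ is a power of $\ell_0$ modulo $M$, the norm of $\id l_0$ is congruent to $-1$ modulo $M$. Thus Frobenius conjugates that square to its inverse, and exchanges its two eigenlines.
\end{proof}

\subsection{Modularity}
We use the following lifting theorem.

\begin{thm}[{\cite[Theorem 1.1]{KT}}]\label{thm:KT}
Let $K$ be totally real and $l$ an odd prime. Let $\rho:G_K\to\mathrm{GL}_2(\overline{\Q}_l)$ be totally odd, unramified almost everywhere, and de Rham with Hodge--Tate weights $\{0,1\}$ at every embedding. If $\bar\rho$ is modular and its restriction to $G_{K(\zeta_l)}$ is irreducible, then $\rho$ is modular.
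\end{thm}

\begin{prop}\label{prop:modular}
There is a finite set $\mathcal T\subset\Q$, depending only on the family and on $S$, such that $X$ is modular whenever $t\notin\mathcal T$.
\end{prop}

\begin{proof}
We start with a remark on rigidity. Consider two rank two $\overline\F_l$-sheaves on $U$ that are geometrically irreducible, have cyclotomic determinant, and have the same traces at $\gamma_0,\gamma_1,\gamma_\infty$. The trace of any word in two matrices of $\SL_2$ is a polynomial in their traces and the trace of their product. So the two sheaves are geometrically isomorphic. By Schur's lemma they differ by a character of $G_K$, whose square is trivial.

Suppose first that $q\in\{2,3,r,p\}$. Let $E_t/\Q$ be the elliptic curve
\[
\eta^2+u\eta=u^3+\frac{u}{64t}\quad(q=2),\qquad \eta^2+u\eta+\frac{\eta}{27t}=u^3\quad(q=3),\qquad \eta^2=u(u-1)(u-t)\quad(q=r,p).
\]
The traces of $(\gamma_0,\gamma_1,\gamma_\infty)$ in these families are $(0,2,2)$, $(-1,2,2)$ and $(2,2,-2)$. By Lemma~\ref{lemma:monodromy} and rigidity, for $\id r\mid r$ the representation $J_t[\id r]$ is a quadratic twist of $E_t[r]|_{G_K}$, after extending scalars.

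If $E_t[r]$ is reducible over $\Q$, we obtain a rational point of $Y_0(2r)$, $Y_0(3r)$ or $Y_0(4r)$ respectively. As $(q,r)\ne(2,5)$, the theorem of Mazur and Kenku \cite{Maz,Ken} leaves finitely many $t$, which we put in $\mathcal T$. For the other values, note that $v_{\ell_0}(j(E_t))$ equals $-2e$ or $-3e$, where $e=v_{\ell_0}(By^r)$. So the image on $E_t[r]$ is irreducible and has order divisible by $r$. It therefore contains the perfect group $\SL_2(\F_r)$, and so does the image of $G_{K(\zeta_r)}$. The representation $E_t[r]|_{G_K}$ is modular by \cite{BCDT} and solvable base change. By Theorem~\ref{thm:KT}, $J_t$ is modular. This argument works over any real abelian field containing $K$.

Suppose now that $q\ge5$ is fixed and $q\ne r$. Let $J'$ be the family of the last column of the table. By the previous case, $J'_t$ is modular over $K$ for all but finitely many of our values of $t$. Let $\id q\mid q$ be a prime of $F$. By rigidity, $J_t[\id q]$ is a quadratic twist of a mod $q$ representation of $J'_t$, so it is modular. It is absolutely irreducible by Proposition~\ref{prop:ram}(2).

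If its restriction to $G_{K(\zeta_q)}$ is reducible over $\overline\F_q$, that restriction is a sum of two characters, so the image of $G_K$ has order prime to $q$. Lemmas~\ref{lemma:monodromy} and~\ref{lemma:inertia} then give $q\mid v_\ell(Cz^p)$ for all $\ell\notin S$. The three terms of (\ref{eq:main}) thus provide a coprime solution of one of finitely many equations of signature $(q,r,q)$. By \cite[Theorem 2]{DG} this leaves finitely many $t$, which we add to $\mathcal T$. For the others, Theorem~\ref{thm:KT} applies.
\end{proof}

\section{Application to (\ref{eq:main})}\label{sec:app}

\subsection{Lowering the level}
All newforms below are Hilbert newforms over $K$ of parallel weight two and trivial character. We recall two known results.

\begin{thm}[{\cite{Fuj,Jar,Raj}; see also \cite[Th\'eor\`eme 3.2.2]{BD}}]\label{thm:lowering}
Let $p\ge7$ be unramified in $K$. Let $\bar\rho$ be a mod $p$ representation that arises from a newform of level $\id N\id M$, where $\id M$ is square-free and $\id N$ is prime to $p\id M$. Suppose that $\bar\rho$ is irreducible on $G_{K(\zeta_p)}$, unramified outside $p\id N$ and finite flat above $p$. Then $\bar\rho$ arises from a newform of level dividing $\id N$.
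\end{thm}

\begin{thm}[{\cite{Car}, \cite[Theorem B]{Zha}}]\label{thm:ES}
Let $f$ be a newform whose level is exactly divisible by some prime. Then there is an abelian variety $X_f/K$, with real multiplication by the coefficient field of $f$, whose Galois representations are those of $f$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:B}}
We first construct $\Omega$, without reference to any solution.

The conductor exponents of abelian varieties of given dimension over a given local field are bounded \cite{BK}. So there is an ideal $\id N_0$, supported above $S$, that is divisible by the $S$-part of the conductor of every Frey variety. Consider the finitely many newforms whose level divides $\id N_0$ and is exactly divisible by some prime. Let $L$ be a totally real Galois extension of $\Q$ containing $F$ and their coefficient fields.

If $Z$ has real multiplication by a subfield $F_1\subset L$, then $Z\otimes_{\Om_{F_1}}\Om_L$ has real multiplication by $L$. We polarize it by the product of the given polarization and the trace form of $L/F_1$, which is totally positive definite. We apply this construction to the family $J$ and to its twisted fibres $X$, and call the results $J_L$ and $X_L$. We also apply it to each $X_f$, for each embedding of its coefficient field in $L$, and obtain a finite set $\mathcal X$ of varieties over $K$. The degrees of all these polarizations are bounded.

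Let $\Omega$ be the Galois closure of the field obtained from $L$ by adjoining the square roots of:
\begin{itemize}
\item the class $c=m(J_L)$ of the generic fibre over $\overline K((s_1))$, which has toric reduction by Lemma~\ref{lemma:monodromy};
\item the classes $m(X')$, for $X'\in\mathcal X$, at the primes above $S$ of potentially toric reduction;
\item the finitely many classes $\delta$ given by Lemma~\ref{lemma:finite}, for the field $L$, our bound on the degrees, and the completions of $K$ above $S$;
\item those integers $v_\ell(1-t)$, for $t\in\mathcal T$ and $\ell\in S$, that are positive.
\end{itemize}
All these numbers are totally positive, by Proposition~\ref{prop:toric} and Lemma~\ref{lemma:delta}. So $\Omega$ is totally real.

Let $p$ be large and completely split in $\Omega$. Take a non-trivial primitive solution and a prime $\ell\nmid M$ with $p\nmid v_\ell(C)$. Then $e=v_\ell(1-t)$ is positive and congruent to $v_\ell(C)$ modulo $p$. We must show that $\kro ep=1$. This is clear if $t\in\mathcal T$, so we assume that $t\notin\mathcal T$.

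Fix primes $\id P\mid p$ of $L$ and $\id l\mid\ell$ of $K$, and let $\id p=\id P\cap F$. Let $\bar\rho$ be the representation on $X[\id p]=X_L[\id P]$, which has coefficients in $\F_p$. It is absolutely irreducible by Proposition~\ref{prop:ram}(2). The twist by $w$ is unramified at $\id l$, so $X$ is semistable there, and $\bar\rho(I_{\id l})$ has order $p$ by Lemmas~\ref{lemma:monodromy} and~\ref{lemma:inertia}. Hence the image of $\bar\rho$ contains $\SL_2(\F_p)$.

By Propositions~\ref{prop:ram} and~\ref{prop:modular} and Theorem~\ref{thm:lowering}, $\bar\rho$ arises from a newform whose level divides $\id N_0$ and is not divisible by $\id l^2$. That level is divisible by $\id l$, since $\bar\rho$ ramifies at $\id l$. As $L/\Q$ is Galois, there are therefore a variety $X'\in\mathcal X$ and an isomorphism of $G_K$-modules
\[
\phi:X_L[\id P]\longrightarrow X'[\id P].
\]
We compute its type at two places.

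At $\id l_0$ we are in case (2) of Theorem~\ref{thm:A}, by Proposition~\ref{prop:ram}(2). By the choice of $\Omega$,
\[
\varepsilon(\phi)=\kro{\delta(X_L,X')}{\id P}=1.
\]

At $\id l$, inertia acts unipotently and non-trivially, so $X'$ has toric reduction. By Lemma~\ref{lemma:inertia}, the form (\ref{eq:Q}) of $X_L$ at $\id l$ is $e$ times the form of $J_L$ over $\overline K((s_1))$. Equation (\ref{eq:mu}) and Proposition~\ref{prop:toric} give
\[
\varepsilon(\phi)=\kro ep\kro{c}{\id P}\kro{m(X')}{\id P}=\kro ep.
\]
Comparing the two values proves the theorem. \qed

\subsection{The local-global principle}

\begin{cor}\label{cor:hasse}
Let $q,r$ be as in Theorem~\ref{thm:B}, let $B$ be admissible, and let $\ell\nmid MABC$ be a prime.
\begin{enumerate}[\rm(1)]
\item For a positive density of primes $p$, the equation $\ell(Ax^q+By^r)=Cz^p$ has no non-trivial primitive solution.
\item The same holds for $Ax^q+By^r=C\ell^jz^p$, for every $j\ge1$ outside finitely many classes modulo squares.
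\end{enumerate}
If $p,q,r$ are distinct, these equations have non-trivial primitive solutions over $\Z_\pi$ for every prime $\pi$, and non-trivial real solutions.
\end{cor}

\begin{proof}
Let $S$ consist of the primes dividing $\ell ABC$. In (1) we have $z=\ell z'$, and $(x,y,z')$ is a primitive solution of $Ax^q+By^r=C\ell^{p-1}z'^p$. By Theorem~\ref{thm:B} there is none if $p$ is large, split in $\Omega$ and congruent to $3$ modulo $4$. These primes have positive density, because $\sqrt{-1}\notin\Omega$. In (2), take any $j$ with $\sqrt j\notin\Omega$, and use the split primes with $\kro jp=-1$.

For the last claim it suffices to treat (\ref{eq:main}) with arbitrary pairwise coprime coefficients. Choose non-zero $a_1+a_2=a_3$ in $\Z_\pi$, two of them units, such that $a_1/A$, $a_2/B$, $a_3/C$ are integral with valuations divisible by $q$, $r$, $p$ respectively. For this, take one $a_i$ equal to its coefficient if $\pi$ divides that coefficient, and take $a_1=\pi^q$ if $\pi\nmid ABC$. Since the exponents are pairwise coprime, there is a unit $\nu$ such that $\nu a_1/A$, $\nu a_2/B$ and $\nu a_3/C$ are a $q$-th, an $r$-th and a $p$-th power respectively. This gives the solution over $\Z_\pi$. Real solutions exist because $r$ is odd.
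\end{proof}

The three equations of the introduction correspond to $A=C=1$, $B=19$ and $\ell=3$. Indeed, $19^3\equiv-1\pmod{140}$, and $M$ equals $70$, $28$ and $10$ respectively.

\begin{remark}
The pair $(q,r)=(2,5)$ is excluded only in Proposition~\ref{prop:modular}, because $X_0(10)$ has genus zero. Theorem~\ref{thm:B} holds in that case for the solutions whose Frey variety is modular.
\end{remark}

\end{document}
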